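\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\MT}{\operatorname{MT}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}

\title[Optimal index bounds for CM Galois representations]{Optimal index bounds for the Galois representations of CM abelian varieties}
\author{Claude}
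\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A/K$ be an abelian variety of dimension $g$ with complex multiplication, let $r$ be the rank of its Mumford--Tate group, and let $F$ be the component group of the kernel of the reflex norm. For every prime $\ell$ we bound the index of the $\ell$-adic Galois image in $\MT(A)(\Z_\ell)$ linearly in $|F|$, where a bound of Lombardo has $|F|^{2r}$. For $\ell\geq 19$ the factor we obtain is $2^{r-2}|F|\leq g^{g/2}$. The constant $2^{r-2}$, the exponent of $|F|$, the bound $g^{g/2}$ and the threshold $19$ are each optimal. We deduce bounds for the degrees of the fields $K(A[\ell^n])$ whose dependence on $g$ is optimal up to an exponential factor.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

This paper concerns the size of the division fields of abelian varieties with complex multiplication. Throughout, $K\subset\overline{\Q}$ is a number field and $A/K$ is an abelian variety of dimension $g$ with complex multiplication \emph{over $K$}. This means that we are given an embedding $E\hookrightarrow\operatorname{End}_K(A)\otimes\Q$, where $E$ is a product of CM fields of total degree $2g$. We do not assume that $A$ is simple. We write $S$ for the CM type, $E^*\subseteq K$ for the reflex field, $r$ for the rank of the Mumford--Tate group $\MT(A)$, and $\mu\leq 6^g$ for the order of the group $\mu(E)$ of roots of unity in $E$.

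Ribet \cite{Ribet} proved that $[K(A[\ell^n]):K]$ has the order of magnitude of $\ell^{nr}$, and Lombardo \cite{Lombardo} gave explicit constants for absolutely simple $A$. In \cite[Theorem 1.1]{Lombardo} the prime $\ell$ is larger than $\sqrt{2\cdot g!}$ and unramified in $E\cdot K$. Our first result holds for all primes.

\begin{theorem}\label{thm_Degree}
For every prime $\ell$ and every $n\geq 1$ we have
\[
[K(A[\ell^n]):K]\geq\frac{\ell^{nr}}{64^{g+1}\cdot g^{g/2}\cdot\mu\cdot[K:E^*]}.
\]
If $\cO_E\otimes\Z_\ell$ preserves the Tate module $T_\ell A$, then also $[K(A[\ell^n]):K]\leq 48^g\,\ell^{nr}$.
\end{theorem}

Sharper statements can be made about the image $G_{\ell^\infty}\subseteq(\cO_E\otimes\Z_\ell)^\times$ of the Galois representation on $T_\ell A$. For a torus $R$ we write $R(\Z_\ell)$ for the maximal compact subgroup of $R(\Q_\ell)$, and we let $\MT(A)(\Z/\ell^n\Z)$ be the image of $\MT(A)(\Z_\ell)$ in $(\cO_E/\ell^n\cO_E)^\times$. As in \cite{Lombardo}, one has to estimate the order of this finite group and the index
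\[
i_\ell(A/K)=\bigl[\MT(A)(\Z_\ell):G_{\ell^\infty}\cap\MT(A)(\Z_\ell)\bigr].
\]
The order is estimated in \cite[Theorem 1.2]{Lombardo} when $\ell$ is unramified in $E$ or $r=g+1$. The following covers all cases.

\begin{theorem}\label{thm_Order}
Set $\kappa=2^r\ell^{2g/(\ell-1)}\leq 2^r4^g$. For every prime $\ell$ and every $n\geq1$,
\[
\kappa^{-1}\ell^{nr}\leq|\MT(A)(\Z/\ell^n\Z)|\leq\kappa\,\ell^{nr}.
\]
\end{theorem}

We turn to the index. Let $F$ be the group of connected components of the kernel of the reflex norm. Let $M/E^*$ be the unramified abelian extension cut out by the reflex norm (see \S\ref{sect_Galois}); for an elliptic curve it is the Hilbert class field of $E$. The degree $[KM:M]$ divides $[K:E^*]$. Put $\mu^*=1$ if $A$ has good reduction at all places above $\ell$, and $\mu^*=\mu$ otherwise. Our main result is the following.

\begin{theorem}\label{thm_Main}
Let $\ell$ be a prime number.
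\begin{enumerate}
\item We have $[G_{\ell^\infty}:G_{\ell^\infty}\cap\MT(A)(\Z_\ell)]\leq 12^{g+1-r}$.
\item If $\ell\geq19$, then
\begin{equation}\label{eq_Main}
i_\ell(A/K)\leq 2^{r-2}\cdot\mu\cdot[KM:M]\cdot|F|.
\end{equation}
The same holds if $\ell$ is odd, prime to $|F|$ and at most tamely ramified in $E^*$. For arbitrary $\ell$ it holds with $16^r$ in place of $2^{r-2}$.
\item If $\ell$ is odd and unramified in $E^*$, then $i_\ell(A/K)$ divides $\mu\,[KM:M]\,|F|$. If moreover $\ell$ is unramified in $K$, it divides $\mu^*|F|$. For $\ell=2$ the same holds after multiplying both numbers by $|F/2F|$.
\end{enumerate}
Furthermore $2^{r-2}|F|\leq(r-1)^{(r-1)/2}$. In particular,
\[
i_\ell(A/K)\leq\mu\cdot[K:E^*]\cdot g^{g/2}\qquad\text{for all }\ell\geq19.
\]
\end{theorem}

These bounds cannot be improved, in the following sense.

\begin{theorem}\label{thm_Sharp}\leavevmode
\begin{enumerate}
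\item For every $A/K$ we have $i_\ell(A/K)=|F|$ for all $\ell$ in a set of primes of positive density. Hence $\limsup_{\ell}i_\ell(A/K)=|F|$.
\item If $g\geq 2$ is a power of $2$, some absolutely simple $A$ of dimension $g$ satisfies $2^{r-2}|F|=g^{g/2}$.
\item If $g\geq2$ is a power of $2$, there are infinitely many primes $\ell$ for which \eqref{eq_Main} is an equality for some absolutely simple $A/K$ of dimension $g$ with $r=g+1$.
\item For $\ell=17$, inequality \eqref{eq_Main} fails for some absolutely simple $A/K$ of dimension $8$.
\item Let $p=2g+1$ be prime and let $A$ be the Jacobian of $y^p=x(1-x)$ over $K=\Q(\zeta_p)$. For infinitely many $\ell$ and all $n\geq1$ we have
\[
\ell^{nr}/[K(A[\ell^n]):K]\geq|F|\geq g^{g/2}e^{-O(g)}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
We compare these statements with earlier work.
\begin{itemize}
\item The closest result is \cite[Theorem 1.3]{Lombardo}, for absolutely simple $A$. There the bound in (1) is $\mu$ times the class number of $K$, the bound in (2) is $\mu^*[K:E^*]\,|F|^{2r}$, and (3) requires $\ell\nmid|F|$. In terms of $g$, the constant in (2) thus drops from $g^{(1+o(1))g^2}$ to $g^{g/2}e^{O(g)}$. By theorem \ref{thm_Sharp}(5) this is the true rate of growth. In \cite[\S7]{Lombardo} the same Jacobians are used to obtain an exponential lower bound.
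\item Parts (2) and (3) of \cite[Theorem 1.3]{Lombardo} need a correction at ramified primes: we give counterexamples in \S\ref{sect_Corrections}. They show that a factor such as $2^{r-2}$ is needed even if $F$ is trivial, and that $\mu$ cannot be replaced by $\mu^*$ when $\ell$ ramifies in $K$.
\item For elliptic curves the sharp bound is due to Bourdon and Clark \cite{BC}, and Campagna and Pengo \cite{CP} give an exact formula. In any dimension, Gaudron and R\'emond \cite{GR} bound the order of a single rational torsion point. That the index in (1) is bounded in terms of $g$ also follows from \cite{SZ}.
\item Cadoret and Moonen \cite{CM} prove, without explicit constants, that the index is bounded in $\ell$ whenever the Mumford--Tate conjecture holds. Using a lifting theorem of Wintenberger \cite{Wintenberger}, they also observe that the adelic image is not open if $F$ is nontrivial. Theorem \ref{thm_Sharp}(1) is a quantitative form of this observation.
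\item We do not determine the best constant for $\ell\leq17$. Note also that the equality in theorem \ref{thm_Sharp}(3) involves $[KM:M]$, which can be smaller than $[K:E^*]$.
\end{itemize}
\end{remark}

The paper is organized as follows. Section \ref{sect_Prelim} describes the reflex norm in terms of lattices; its factorization through an isogeny and the use of Hadamard's inequality are taken from \cite{Lombardo}. Section \ref{sect_Tori} contains some lemmas on $\ell$-adic tori. In section \ref{sect_Local} we bound the index of a subgroup of $\MT(A)(\Z_\ell)$ generated by reflex norms of local units and by elements of the form $x/\bar x$. The latter need not be local reflex norms. In section \ref{sect_Galois} we show that they are global reflex norms up to rational points, because complex conjugation is central, and we deduce theorem \ref{thm_Main}. This step refines a theorem of Clozel and Ullmo \cite{CU}, by which the cokernel of the reciprocity map is uniformly bounded when its kernel is connected. Theorems \ref{thm_Degree} and \ref{thm_Order} are proved in section \ref{sect_Order}, and theorem \ref{thm_Sharp} in section \ref{sect_Examples}.

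\section{Preliminaries on CM types}\label{sect_Prelim}

\subsection{The reflex norm on cocharacters}
Write $T_E=\operatorname{Res}_{E/\Q}\mathbb{G}_m$ and $\Sigma=\operatorname{Hom}(E,\overline{\Q})$. The cocharacter lattice of $T_E$ is $\Z^\Sigma$. We identify a CM type with its indicator vector in $\{0,1\}^\Sigma$, and we let $\Omega$ be the Galois orbit of $S$. The cocharacter lattice of $T_{E^*}$ is the permutation module $\Z[\Omega]$, and the reflex norm $\Phi:T_{E^*}\to T_E$ corresponds to the tautological map $\Z[\Omega]\to\Z^\Sigma$.

Let $Y'$ be the image of this map and $Y$ the saturation of $Y'$ in $\Z^\Sigma$. Then $Y$ is the cocharacter lattice of $T:=\MT(A)=\Phi(T_{E^*})$. If $T'$ is the torus with cocharacter lattice $Y'$, the reflex norm factors as
\[
T_{E^*}\xrightarrow{\ \Phi'\ }T'\xrightarrow{\ \pi\ }T,
\]
where $\Phi'$ has connected kernel and $\pi$ is an isogeny. From now on we put $F=Y/Y'$. The component group of $\ker\Phi$ is $\ker\pi$, which is the Tate twist of $F$.

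Let $L$ be the Galois closure of $E^*$. The group $\Gamma=\Gal(L/\Q)$ acts faithfully on $Y$, and complex conjugation $c$ is central in $\Gamma$. Thus $c$ induces automorphisms $x\mapsto\bar x$ of $T$ and $T'$ defined over $\Q$. Let $\one=(1,\dots,1)\in Y'$, and define $\nu:Y\to\Z$ by $y+cy=\nu(y)\one$. The corresponding character of $T$ is $\nu(x)=x\bar x$, and $\nu\circ\Phi=N_{E^*/\Q}$.

A subscript $0$ will denote the kernel of $\nu$. The tori $T_0$ and $T'_0$ have dimension
\[
s:=r-1,\qquad 1\leq s\leq g,
\]
and $Y_0/Y_0'\cong F$ because $\nu(Y')=\Z$. If $r=g+1$ then $T=\{x\in T_E: x\bar x\in\mathbb{G}_m\}$; if moreover $E$ is a field, then $S$ is primitive and $A$ is absolutely simple. Finally we set
\[
\delta:T'\to T_0,\qquad\delta(x)=\pi(x/\bar x).
\]
On cocharacters $\delta$ is $1-c$. Its restriction to $T_0'$ is the isogeny $x\mapsto\pi(x)^2$, of degree $2^s|F|$.

\subsection{The order of $F$}

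\begin{lemma}\label{lemma_OneMinusC}
Let $Z\subseteq Y$ be a subgroup of rank $m+1$ containing $\one$. Then $[Z_0:(1-c)Z]=2^{m-1}[\Z:\nu(Z)]$.
\end{lemma}
\begin{proof}
We have $(1-c)y=2y-\nu(y)\one$, so $1-c$ maps $Z$ into $Z_0$ with kernel $\Z\one$. Hence $(1-c)Z/2Z_0\cong Z/(Z_0+\Z\one)\cong\nu(Z)/2\Z$, while $[Z_0:2Z_0]=2^m$.
\end{proof}

\begin{proposition}\label{prop_Hadamard}
The integer $2^{r-2}|F|$ is the greatest common divisor of the $s\times s$ minors of the matrix with rows $\omega-c\omega$, $\omega\in\Omega$. In particular $2^{r-2}|F|\leq s^{s/2}\leq g^{g/2}$.
\end{proposition}
\begin{proof}
The rows span $(1-c)Y'$, whose saturation in $\Z^\Sigma$ is $Y_0$. The greatest common divisor is therefore $[Y_0:(1-c)Y']$, which equals $2^{s-1}|F|$ by lemma \ref{lemma_OneMinusC}. All entries are $\pm1$, so Hadamard's inequality bounds every minor by $s^{s/2}$.
\end{proof}

\section{Integral points of $\ell$-adic tori}\label{sect_Tori}

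Let $R$ be a $\Q_\ell$-torus with cocharacter lattice $Z$. Let $D\supseteq I\supseteq I_1$ be the Galois, inertia and wild inertia groups of a finite Galois extension of $\Q_\ell$ that splits $R$. We write $\Fr$ for Frobenius, $\chi$ for the $\ell$-adic cyclotomic character, and $n_{(\ell)}$ for the $\ell$-part of an integer $n$. We set
\[
\gamma(Z)=|(Z_I)_\tors|=|\hat H^{-1}(I,Z)|.
\]
We use the following standard facts. The first two also hold over finite extensions of $\Q_\ell$.
\begin{itemize}
\item[(a)] There is a functorial surjection $R(\Q_\ell)\to(Z_I)^{\Fr}$ whose kernel $R(\Z_\ell)^0$ is the group of integral points of the connected N\'eron model (\cite[\S7]{Kottwitz}, \cite[Chap.~11]{KP}). In particular $[R(\Z_\ell):R(\Z_\ell)^0]$ divides $\gamma(Z)$.
\item[(b)] There is a functorial isomorphism $H^1(\Q_\ell,R)\cong(Z_D)_\tors$, under which corestriction is the natural map on coinvariants \cite{Tate}.
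\item[(c)] If $B$ is a finite Galois module with Cartier dual $B^\vee$, then $|H^1(\Q_\ell,B)|=|B(\Q_\ell)|\cdot|B^\vee(\Q_\ell)|\cdot|B|_{(\ell)}$ \cite[Chap.~VII]{NSW}.
\end{itemize}

\subsection{Torsion points and components}
Let $P_j$ be the $j$-th cyclotomic polynomial. For $j>1$, the value $P_j(1)$ is $p$ if $j$ is a power of the prime $p$, and $1$ otherwise. If $\ell$ is odd and $x$ generates $\Z_\ell^\times$ topologically, then $v_\ell(P_j(x))$ is $1$ if $j=(\ell-1)\ell^i$ for some $i\geq 0$, and $0$ otherwise. The valuation $v_2(P_j(3))$ is $2$ for $j=2$, and at most $1$ for all other $j$. The next argument is taken from Serre \cite{SerreBounds}.

\begin{lemma}\label{lemma_Torsion}
Consider a torus over a field of characteristic $0$. Let $\tau$ be an element of the absolute Galois group, with characteristic polynomial $h$ on the cocharacter lattice $Z$. If $h(\chi(\tau))\neq0$, then $\tau$ fixes exactly $\ell^{v_\ell(h(\chi(\tau)))}$ points of $\ell$-power order.
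\end{lemma}
\begin{proof}
The fixed points form the kernel of $\chi(\tau)\tau-1$ on $Z\otimes\Q_\ell/\Z_\ell$, and this operator has determinant $\pm h(\chi(\tau))$.
\end{proof}

Suppose that $I$ acts on $Z$ through a cyclic group $\langle\sigma\rangle$. Put $Z_-=Z\cap(\sigma-1)Z_\Q$, and let $h$ be the characteristic polynomial of $\sigma$ on $Z_-$. Since $[Z_-:(\sigma-1)Z_-]=h(1)$, we have
\begin{equation}\label{eq_Cyclic}
\gamma(Z)=[Z_-:(\sigma-1)Z]=\frac{h(1)}{[Z:Z^I\oplus Z_-]}.
\end{equation}

\begin{lemma}\label{lemma_Wild}
The rank of $Z/Z^{I_1}$ is $(\ell-1)a$ for some integer $a$. Let $h$ be the characteristic polynomial of a generator of $I/I_1$ on $Z^{I_1}/Z^I$, and let $u$ be the multiplicity of $P_{\ell-1}$ in $h$.
\begin{enumerate}
\item We have $\gamma(Z)\leq\ell^ah(1)\leq2^{\rk(Z/Z^I)}$.
\item If $\ell$ is odd, $R(\Q_\ell)$ has at most $\ell^{a+u}$ points of $\ell$-power order.
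\end{enumerate}
\end{lemma}
\begin{proof}
First let $Z$ be an $I_1$-lattice with $Z^{I_1}=0$. We claim that its rank has the form $(\ell-1)a$, that $|Z_{I_1}|\leq\ell^a$, and that for odd $\ell$ wild inertia fixes at most $\ell^a$ points of $Z\otimes\mu_{\ell^\infty}$. Both orders are submultiplicative in short exact sequences of lattices, so we may assume that $Z_\Q$ is irreducible. A central element of order $\ell$ in the image of $I_1$ then fixes no nonzero vector, so its characteristic polynomial is a power $P_\ell^a$. The claim follows from $P_\ell(1)=\ell$ and from lemma \ref{lemma_Torsion}, since $v_\ell(P_\ell(x))=1$ when $\ell$ is odd and $x\equiv1\pmod\ell$.

In general, let $Z''$ be the kernel on $Z$ of the norm of $I_1$. In the exact sequence $Z''_I\to Z_I\to(Z/Z'')_I\to0$, the first term has order at most $\ell^a$. The torsion of the last has order at most $h(1)$ by \eqref{eq_Cyclic}. As $\ell\leq2^{\ell-1}$ and $h(1)\leq2^{\deg h}$, this gives (1).

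For (2), the claim bounds the contribution of $Z/Z^{I_1}$ by $\ell^a$. Choose $\tau$ in the absolute inertia group such that $\tau$ generates $I/I_1$ and $\chi(\tau)$ generates $\Z_\ell^\times$. Lemma \ref{lemma_Torsion} then bounds the contribution of $Z^{I_1}$ by $\ell^u$.
\end{proof}

\subsection{Cokernels}
Let $\lambda:R_1\to R_2$ be a morphism of $\Q_\ell$-tori with cocharacter lattices $Z_1$ and $Z_2$.

\begin{lemma}\label{lemma_Isogeny}
If $\lambda$ is an isogeny with kernel $B$, then
\[
[R_2(\Z_\ell)^0:\lambda R_1(\Z_\ell)^0]=|B|_{(\ell)}\cdot|B(\Q_\ell)\cap R_1(\Z_\ell)^0|.
\]
In particular $[R_2(\Z_\ell):\lambda R_1(\Z_\ell)]$ divides $|B|_{(\ell)}\cdot|B(\Q_\ell)|\cdot\gamma(Z_2)$.
\end{lemma}
\begin{proof}
For a functor $X$ of the torus, write $q(X)=|\operatorname{coker}|/|\ker|$ for the map induced on $X$ by $\lambda$. The kernel of $(Z_1)_D\to(Z_2)_D$ is finite, so by (b) it is the kernel of $H^1(\Q_\ell,R_1)\to H^1(\Q_\ell,R_2)$. The cokernel is $(Z_2/Z_1)_D$, which is dual to $B^\vee(\Q_\ell)$. The cohomology sequence of $\lambda$ and (c) therefore give $q(R(\Q_\ell))=|B|_{(\ell)}\,q(Z_D)$. The exact sequence
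\[
0\to(Z_I)^\Fr\to Z_I\xrightarrow{\Fr-1}Z_I\to Z_D\to0
\]
gives $q(Z_D)=q((Z_I)^\Fr)$. Hence $q(R(\Z_\ell)^0)=|B|_{(\ell)}$ by (a).
\end{proof}

\begin{lemma}\label{lemma_Section}
If $\gamma(Z_1)=1$ and $Z_1\to Z_2$ has an $I$-equivariant section, then $\lambda R_1(\Z_\ell)=R_2(\Z_\ell)$.
\end{lemma}
\begin{proof}
Over a finite unramified extension $k/\Q_\ell$ the map $\lambda$ has a section, so $R_1(\cO_k)\to R_2(\cO_k)$ is onto. We also have $\gamma(Z_2)=1$, so by (a) the groups $R_2(\cO_k)$ and $R_2(\Z_\ell)$ are the points of a smooth group scheme with connected fibres. By Lang's theorem and Hensel's lemma, the norm $R_2(\cO_k)\to R_2(\Z_\ell)$ is onto. Since norms commute with $\lambda$, the lemma follows.
\end{proof}

\section{The local index}\label{sect_Local}

Fix a prime $\ell$ and define
\[
V_\ell=\Phi\bigl(T_{E^*}(\Z_\ell)\bigr)\cdot\delta\bigl(T'(\Z_\ell)\bigr),\qquad b_\ell=[T(\Z_\ell):V_\ell].
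\]
The goal of this section is the following estimate.

\begin{proposition}\label{prop_Local}
We have $b_\ell\leq2^{r-2}|F|$ if $\ell\geq19$, or if $\ell$ is odd, prime to $|F|$ and at most tamely ramified in $E^*$. For every $\ell$ we have $b_\ell\leq16^r|F|$.
\end{proposition}

Let $I_1\subseteq I\subseteq\Gamma$ be the wild inertia and inertia groups of a place of $L$ above $\ell$. We use the following notation:
\begin{itemize}
\item $m+1=\rk Y^I$ and $d=\rk(Y/Y^I)$, so that $m+d=s$;
\item $a$, $h$ and $u$ are attached to $Y$ as in lemma \ref{lemma_Wild}, so that $d=(\ell-1)a+\deg h$;
\item $n$ is the size of the $I$-orbit of $S$, and $n^*=\gcd(n,2\ell-2)$;
\item $e$ is the index of $N_{E^*/\Q}(T_{E^*}(\Z_\ell))$ in $\Z_\ell^\times$;
\item $t$ is the number of $\Q_\ell$-points of $\ell$-power order in the kernel of $\delta|_{T_0'}$.
\end{itemize}

Suppose that an element $\tau$ of the absolute inertia group has image of order $j$ in $\Gamma$. By local class field theory, $\chi(\tau)^j$ is the norm of a unit of the completion of $L$. Therefore
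\begin{equation}\label{eq_e}
e\ \text{ divides }\ \bigl[\Z_\ell^\times:\overline{\langle\chi(\tau)^j\rangle}\bigr].
\end{equation}
For odd $\ell$, take $\tau$ in wild inertia with $\chi(\tau)=1+\ell$. Then $j=\ell^i$, and $\varphi(\ell^i)\leq(\ell-1)a$ if $i\geq1$. It follows that $e_{(\ell)}\leq\ell^i\leq\ell^a$.

\subsection{A first estimate}

\begin{lemma}\label{lemma_First}
For odd $\ell$ we have $b_\ell\leq2^{m-1}n^*e_{(\ell)}\,\gamma(Y)\,t\,|F|$. For $\ell=2$ we have $b_2\leq2^se\,\gamma(Y_0)\,t\,|F|$.
\end{lemma}
\begin{proof}
We begin with the prime-to-$\ell$ part of $b_\ell$. By Teichm\"uller lifting, $T(\Z_\ell)$ is the product of a pro-$\ell$ group and the group of Galois invariants of $Y\otimes\overline{\F}_\ell^\times$. As an abelian group $\overline{\F}_\ell^\times\cong\Z_{(\ell)}/\Z$, which gives an exact sequence
\begin{equation}\label{eq_Tame}
0\to Y^I\otimes\overline{\F}_\ell^\times\to(Y\otimes\overline{\F}_\ell^\times)^I\to H^1(I,Y[1/\ell]).
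\end{equation}
The last group has the same order as $\hat H^{-1}(I,Y[1/\ell])$, because both are Tate cohomology groups of odd degree of the cyclic group $I/I_1$ acting on $Y[1/\ell]^{I_1}$. Its order therefore divides $\gamma(Y)$.

For an unramified lattice $X$, the snake lemma identifies the Galois invariants of $X\otimes\overline{\F}_\ell^\times$ with $X/(\ell\Fr-1)X$, functorially in $X$. Apply this to $Y^I$, to $\Z[\Omega]^I$ and to $Z=(Y')^I$. We find that the prime-to-$\ell$ part of $b_\ell$ divides $\gamma(Y)\,[Y^I:Z]\,[Z:Z^\sharp]$, where
\[
Z^\sharp=\Phi(\Z[\Omega]^I)+(1-c)Z+(\ell\Fr-1)Z.
\]
The index $[Y^I:Z]$ divides $|F|$. The group $Z^\sharp$ contains the sum of the $I$-orbit of $S$ and the vector $(\ell-1)\one$, so $n^*\in\nu(Z^\sharp)$. By lemma \ref{lemma_OneMinusC}, the index $[Z:Z^\sharp]$ divides
\[
[\nu(Z):n^*\Z]\cdot[Z_0:(1-c)Z]=2^{m-1}n^*.
\]
So the prime-to-$\ell$ part of $b_\ell$ divides $2^{m-1}n^*\gamma(Y)|F|$.

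Next, $b_\ell$ divides $[\Z_\ell^\times:\nu(V_\ell)]\cdot[T_0(\Z_\ell):\delta T_0'(\Z_\ell)]$. By lemma \ref{lemma_Isogeny}, the $\ell$-part of $b_\ell$ thus divides $e\cdot2^s|F|\cdot t\cdot\gamma(Y_0)$. Finally, $\gamma(Y)$ and $\gamma(Y_0)$ have the same odd part, since $Y_0\oplus\Z\one$ has index $2$ in $Y$. Combining the two parts gives the lemma.
\end{proof}

\subsection{Periodic sequences of zeros and ones}
Suppose that $I=\langle\sigma\rangle$ is cyclic. The coordinates of $i\mapsto\sigma^iS$ are periodic sequences $f:\Z\to\{0,1\}$, on which $\sigma$ acts as the shift. Let $q$ be the least common denominator of their mean values. Let $\cJ$ be the set of orders $j\geq2$ of the roots of unity that occur in their Fourier expansions, so that $n=\operatorname{lcm}\cJ$. Write $p(j)$ for the least prime factor of $j$.

\begin{lemma}\label{lemma_Period}
We have $n\leq q\prod_{j\in\cJ}j/p(j)$.
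\end{lemma}
\begin{proof}
Join two elements of $\cJ$ by an edge if they are not coprime. For a connected component $C$ put $n_C=\operatorname{lcm}C$. The $n_C$ are pairwise coprime, with product $n$.

Each of our sequences is a constant plus a sum $\sum_Cf_C$, where $f_C$ is real, has mean zero and is $n_C$-periodic. If two of the $f_C$ were nonzero, the sequence would take at least three values, by the Chinese remainder theorem. So for each $C$ one of our sequences is nonconstant and $n_C$-periodic. Its mean lies strictly between $0$ and $1$, hence some prime $p_C\mid n_C$ divides $q$.

List the elements of $C$ so that the first is divisible by $p_C$ and each later one has a common factor with an earlier one. This shows that $n_C\leq p_C\prod_{j\in C}j/p(j)$. The primes $p_C$ are distinct, and the lemma follows.
\end{proof}

The next lemma is needed only for the primes $19$ and $31$.

\begin{lemma}\label{lemma_1830}
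Let $j\in\{18,30\}$ and $Q=P_1P_2P_3P_4$. Let $f:\Z\to\{0,1\}$ be killed by $(QP_j)(\sigma)$ but not by $Q(\sigma)$. Then $j=18$, and $\sum_{i=0}^{35}f(i)z^i\neq0$ for every $z\in\F_{19}^\times$ of order $18$.
\end{lemma}
\begin{proof}
Write $f=f'+f''$, where $f'\neq0$ is killed by $P_j(\sigma)$ and $f''$ by $Q(\sigma)$. Then $f''$ is the average of the translates of $f$ by multiples of $12$, so $|f'(i)|<1$ for all $i$. The sequence $f'\bmod\Z$ is therefore nonzero, and it is killed by both $P_j(\sigma)$ and $Q(\sigma)$.

For $i<j$, the polynomials $P_i$ and $P_j$ generate the unit ideal of $\Z[x]$ unless $j/i$ is a prime power. This excludes $j=30$. For $j=18$ it shows that $f'\bmod\Z$ is killed by $\sigma+1$ and by $P_{18}(-1)=3$. For a suitable sign, the sequence $v(i)=\pm(-1)^if'(i)$ thus takes its values in $\{-1/3,2/3\}$. It is killed by $1+\sigma^3+\sigma^6$, so $v+1/3$ is the indicator function of a set $\{x_1,x_2,x_3\}\subset\Z/9\Z$ of representatives modulo $3$.

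The sum $x_1+x_2+x_3$ is a multiple of $3$, so it equals one of the $3x_i$. Hence the set is an arithmetic progression $\{x,x+y,x+2y\}$, with $3\nmid y$. The element $\zeta=-z$ has order $9$, and $f''$ contributes nothing to the sum in the statement. That sum is therefore $\pm4\zeta^x(1+\zeta^y+\zeta^{2y})$, which is nonzero since $\zeta^{3y}\neq1$.
\end{proof}

\subsection{Proof of proposition \ref{prop_Local}}
For $j\geq2$ put $w(j)=2^{\varphi(j)}/P_j(1)$. We need three elementary facts.
\begin{itemize}
\item[(i)] We have $w(j)\geq j/p(j)$. Indeed $j\leq2^{\varphi(j)}$ for prime powers. In general $\varphi(j)$ is at least the sum of the $\varphi(p^i)$ over the prime powers $p^i\neq2$ exactly dividing $j$, so $j/2\leq2^{\varphi(j)}$.
\item[(ii)] We have $w(4)=2$, $w(5)\geq3$, $w(6)\geq 3$, and $w(j)\geq8$ for $j\geq7$.
\item[(iii)] For primes $\ell\geq19$ we have $w(\ell-1)\geq\ell(\ell-1)/2$, with the exceptions $w(18)=64$ and $w(30)=256$. If $\varphi(\ell-1)\geq18$, this follows from $\ell-1\leq\varphi(\ell-1)^2$. The remaining primes $19,23,29,31,37,41,43,61$ are checked directly. In all cases $w(\ell-1)\geq\ell$.
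\end{itemize}
By lemma \ref{lemma_First}, the bound $b_\ell\leq2^{r-2}|F|$ for an odd prime $\ell$ follows from
\begin{equation}\label{eq_Goal}
n^*e_{(\ell)}\,\gamma(Y)\,t\leq2^d.
\end{equation}

\smallskip\noindent\emph{Wild primes $\ell\geq19$.} Here $a\geq1$. By (iii) we have $h(1)\ell^u\leq2^{\deg h}$. By lemma \ref{lemma_Wild}, the left side of \eqref{eq_Goal} is then at most $2(\ell-1)\ell^{3a}2^{\deg h}$. This is at most $2^d$, because $2(\ell-1)\ell^3\leq2^{\ell-1}$ for $\ell\geq19$.

\smallskip\noindent\emph{Odd tame primes.} Here $I=\langle\sigma\rangle$ has order prime to $\ell$, and $e_{(\ell)}=1$. Write $h=\prod_jP_j^{u_j}$, so that $u_j\geq1$ for $j\in\cJ$. The index $[Y:Y^I\oplus Y_-]$ is a multiple of $q$, since its product with the average of the orbit of $S$ is an integral vector. By \eqref{eq_Cyclic} it is enough to prove
\begin{equation}\label{eq_GoalTame}
n^*t\leq q\prod_jw(j)^{u_j}.
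\end{equation}
If $t=1$, this follows from lemma \ref{lemma_Period} and (i). That settles the case $\ell\nmid|F|$.

Now let $\ell\geq19$. We have $t\leq\ell^u\leq w(\ell-1)^u$. Lemma \ref{lemma_Period} and (i) therefore give \eqref{eq_GoalTame} if $\ell-1\notin\cJ$, and also if $\ell^u(\ell-1)/2\leq w(\ell-1)^u$. In view of (iii) and of the inequalities $9\cdot19^2<64^2$ and $15\cdot31^2<256^2$, we are left with
\[
\ell\in\{19,31\},\qquad u=1,\qquad\ell-1\in\cJ.
\]
In this case $q\geq2$ and $\ell(\ell-1)\leq6\,w(\ell-1)$. Moreover $n^*=\ell-1$ if $4\nmid n$, and $n^*=2(\ell-1)$ if $4\mid n$.

Suppose that $\cJ'=\cJ\setminus\{\ell-1\}$ contains an integer $j\geq5$. By (ii), the product $\prod_{j\in\cJ'}w(j)$ is at least $3$. If $4\mid n$ it is at least $6$, because $\cJ'$ then contains a multiple of $4$. This proves \eqref{eq_GoalTame}.

Otherwise $\cJ'\subseteq\{2,3,4\}$, and lemma \ref{lemma_1830} applies to one of the coordinate sequences. So $\ell=19$, and for each $z\in\F_{19}^\times$ of order $18$ the vector $\sum_{i=0}^{35}z^i\sigma^iS$ is nonzero in $Y/19Y$. It is an eigenvector of $\sigma$ with eigenvalue $z^{-1}$, and it comes from $Y'$. As $u=1$, these eigenvalues are simple. Hence $\sigma$ has no eigenvalue of order $18$ on $F/19F$, and so none on $F[19]$. Inertia then fixes no nonzero point of $F[19]\otimes\mu_{19}$. Thus $t=1$, a case already treated.

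\smallskip\noindent\emph{Odd primes $\ell\leq17$.} We have $n^*\leq32$, $\ell^3\leq6^{\ell-1}$ and $\ell\leq3^{\varphi(\ell-1)}$. Lemma \ref{lemma_Wild} gives $e_{(\ell)}\gamma(Y)t\leq\ell^{3a}h(1)\ell^u\leq6^d$. Hence $b_\ell\leq16\cdot6^s|F|\leq 16^r|F|$.

\smallskip\noindent\emph{The prime $2$.} Take $\tau$ in the absolute inertia group with $\chi(\tau)=3$, and let $2^i$ be the $2$-part of the order of its image in $\Gamma$. Then $e\leq2^{i+1}$ by \eqref{eq_e}, and $t\leq4^s$ by lemma \ref{lemma_Torsion}. If $i\geq2$, the characteristic polynomial of $\tau$ on $Y_0'$ has a factor $P_j$ with $2^i\mid j$, and the same lemma gives $t\leq2\cdot4^{s-2^{i-1}}$. In all cases $et\leq4^{s+1}$. Since $\gamma(Y_0)\leq2^s$, we obtain $b_2\leq4\cdot16^s|F|\leq16^r|F|$. \qed

\section{The image of the Galois representation}\label{sect_Galois}

Put $\Phi_K=\Phi\circ N_{K/E^*}$. By class field theory we regard the adelic representation $\rho=(\rho_{\ell^\infty})_\ell$ of $A$ as a homomorphism from the finite id\`eles $\A_{K,f}^\times$ to $(\cO_E\otimes\hat\Z)^\times$. It is described by the main theorem of complex multiplication \cite[Theorems 6, 10 and 11]{ST}, applied to each factor of $E$.

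\begin{theorem}\label{thm_CM}
There is a homomorphism $\varepsilon:\A_{K,f}^\times\to E^\times$ with open kernel, equal to $\Phi_K$ on $K^\times$, such that $\varepsilon(x)\overline{\varepsilon(x)}\in\Q$ and $\rho(x)=\varepsilon(x)\Phi_K(x)^{-1}$ for all $x$. For a finite place $v$, the group $\varepsilon(\cO_{K,v}^\times)$ lies in $\mu(E)$. It is trivial if and only if $A$ has good reduction at $v$.
\end{theorem}

We also need the converse, due to Casselman (\cite[Theorem 6]{Shimura}, \cite[Theorem 2.5.2]{CCO}). Let $E$ be a CM field with CM type $S$, and let $K\supseteq E^*$. Then every homomorphism $\A_{K,f}^\times\to E^\times$ with open kernel that equals $\Phi_K$ on $K^\times$ comes from an abelian variety of type $(E,S)$ over $K$.

\subsection{Reduction to an invariant of the CM type}
Set $\cU=\prod_pT(\Z_p)$ and
\[
J=\{y\in\A_{E^*,f}^\times:\Phi(y)\in T(\Q)\,\cU\},\qquad\cG=\cU\cap T(\Q)\,\Phi(\A_{E^*,f}^\times).
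\]
The field $M$ of the introduction is the class field of $E^*$ attached to $J$. Let $\cG_\ell$ be the projection of $\cG$ to $T(\Z_\ell)$, which is an open subgroup, and put
\[
\beta_\ell=[T(\Z_\ell):\cG_\ell].
\]
This number depends only on $(E,S)$ and $\ell$.

\begin{proposition}\label{prop_Global}\leavevmode
\begin{enumerate}
\item The index $i_\ell(A/K)$ divides $\mu\,[KM:M]\,\beta_\ell$.
\item Given $\ell$ and a CM type $(E,S)$ with $E$ a field and $r=g+1$, there are a number field $K$ and an abelian variety $A/K$ of this type such that $i_\ell(A/K)=\mu\,[KM:M]\,\beta_\ell$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Kronecker's theorem, a unit $\zeta\in\cO_E^\times$ with $\zeta\bar\zeta\in\Q$ is a root of unity. In particular $W=T(\Q)\cap\cU$ lies in $\mu(E)$. The map $\Phi$ induces a surjection $J\to\cG/W$ that is trivial on $(E^*)^\times$.

(1) By class field theory, the subgroup $J\cap(E^*)^\times N_{K/E^*}(\A_{K,f}^\times)$ has index dividing $[KM:M]$ in $J$. Let $\cG_K/W$ be its image in $\cG/W$. Every $y\in\cG_K$ can be written as $z\,\Phi_K(x)^{-1}$ with $z\in T(\Q)$ and $x\in\A_{K,f}^\times$. Then $\rho(x)=\zeta y$ with $\zeta=\varepsilon(x)/z\in E^\times$. The element $\zeta$ is a unit at every finite place and $\zeta\bar\zeta\in\Q$, so $\zeta\in\mu(E)$.

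Thus $\cG_K\subseteq\mu(E)\cdot\operatorname{Im}\rho$, and $\cG\cap\operatorname{Im}\rho$ has index dividing $\mu\,[KM:M]$ in $\cG$. Projecting to $T(\Z_\ell)$ proves (1).

(2) Here $W=\mu(E)$. Choose an open subgroup $U^+\subseteq\cG_\ell$ that meets $W$ trivially, and put $\cU^+=U^+\times\prod_{p\neq\ell}T(\Z_p)$. Let $K$ be the class field of $E^*$ attached to $J^+=\{y:\Phi(y)\in T(\Q)\,\cU^+\}$. Since $J/J^+\cong\cG_\ell/WU^+$, we have $M\subseteq K$ and $\mu\,[K:M]=[\cG_\ell:U^+]$.

For $x\in\A_{K,f}^\times$ there is a unique $\varepsilon(x)\in T(\Q)$ with $\varepsilon(x)\Phi_K(x)^{-1}\in\cU^+$. Casselman's theorem applies to $\varepsilon$ and gives $A/K$ with $G_{\ell^\infty}\subseteq U^+$. Hence $i_\ell(A/K)\geq\mu\,[K:M]\,\beta_\ell$, and equality follows from (1).
\end{proof}

\subsection{Complex conjugation and global norms}

\begin{proposition}\label{prop_Conjugation}
We have $\delta(T'(\A))\subseteq T(\Q)\,\Phi(T_{E^*}(\A))$, where $\A$ is the ring of ad\`eles of $\Q$. Consequently $V_\ell\subseteq\cG_\ell$, and $\beta_\ell$ divides $b_\ell$.
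\end{proposition}
\begin{proof}
Let $C_L$ be the id\`ele class group of $L$, so that $Y'\otimes C_L=T'(\A_L)/T'(L)$. By the Tate--Nakayama theorem \cite{Tate}, cup product with the fundamental class gives an isomorphism
\[
H_1(\Gamma,Y')\cong\hat H^0(\Gamma,Y'\otimes C_L),
\]
functorial in $Y'$. A central element of a group acts trivially on the homology of that group. So the automorphism $c$ of $Y'$ induces the identity on the left side, and therefore on the right side.

It follows that for $x\in T'(\A)$ the class of $x/\bar x$ in $Y'\otimes C_L$ is the $\Gamma$-norm of some element. Since $\Z[\Omega]\to Y'$ is onto, that element lifts to $\Z[\Omega]\otimes\A_L^\times=T_{E^*}(\A_L)$. Let $y\in T_{E^*}(\A)$ be the norm of a lift. Then $(x/\bar x)\,\Phi'(y)^{-1}$ lies in $T'(L)\cap T'(\A)=T'(\Q)$, and we apply $\pi$. For the second assertion, embed $T'(\Z_\ell)$ and $T_{E^*}(\Z_\ell)$ in the groups of adelic points.
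\end{proof}

\subsection{Proof of theorem \ref{thm_Main}}
Part (2) follows from propositions \ref{prop_Global}(1), \ref{prop_Conjugation} and \ref{prop_Local}. The bound on $|F|$ is proposition \ref{prop_Hadamard}.

For (3), let $\ell$ be unramified in $E^*$, so that $I$ is trivial. Lemma \ref{lemma_Section} shows that $\Phi'$ is onto on $\Z_\ell$-points. Lemma \ref{lemma_Isogeny} then gives
\begin{equation}\label{eq_Unramified}
\bigl[T(\Z_\ell):\Phi(T_{E^*}(\Z_\ell))\bigr]=\bigl[T(\Z_\ell):\pi T'(\Z_\ell)\bigr]=|F|_{(\ell)}\cdot|(\ker\pi)(\Q_\ell)|.
\end{equation}
An unramified extension of $\Q_\ell$ contains no nontrivial root of unity of $\ell$-power order, except $-1$ when $\ell=2$. So this number divides $|F|$ for odd $\ell$, and it divides $|F|\,|F/2F|$ for $\ell=2$. It is a multiple of $\beta_\ell$, which gives the first assertion.

If $\ell$ is unramified in $K$, the norm $T_K(\Z_\ell)\to T_{E^*}(\Z_\ell)$ is onto. By theorem \ref{thm_CM}, the maps $\rho_{\ell^\infty}$ and $\Phi_K^{-1}$ agree on a subgroup of $T_K(\Z_\ell)$ of index dividing $\mu^*$. This gives the second assertion.

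For (1), let $R$ be the quotient of $\{x\in T_E:x\bar x\in\mathbb{G}_m\}$ by $T$. It is a torus of dimension $g+1-r$. By theorem \ref{thm_CM}, the index in (1) is the order of the image of $\varepsilon$ in $R(\Q)$. This image is finite, because $K^\times\ker\varepsilon$ has finite index in $\A_{K,f}^\times$.

Choose $\tau\in\Gal(\overline{\Q}/\Q)$ whose cyclotomic character is $3$ at the prime $2$ and $2$ at every odd prime. Let $h$ be its characteristic polynomial on the cocharacters of $R$. By lemma \ref{lemma_Torsion}, the order of $R(\Q)_\tors$ divides $h(2)h(3)\leq12^{\dim R}$. \qed

\section{The order of $\MT(A)(\Z/\ell^n\Z)$}\label{sect_Order}

\begin{proof}[Proof of theorem \ref{thm_Order}]
If $\ell=2$ and $n=1$, the order lies between $1$ and $|\cO_E/2\cO_E|=4^g$, and we are done. So assume that $n>\eta:=1/(\ell-1)$.

Let $\cO=\cO_E\otimes\Z_\ell$. Write $\cO_{>x}$ and $\cO_{\geq x}$ for the ideals defined by $v_\ell>x$ and $v_\ell\geq x$ in every factor. Let $U=T(\Z_\ell)$, and let $\mathfrak t\subseteq E\otimes\Q_\ell$ be its Lie algebra. Put $U_{>x}=U\cap(1+\cO_{>x})$ and $\mathfrak t_{>x}=\mathfrak t\cap\cO_{>x}$, and similarly for $\geq$. The logarithm is an isomorphism $U_{>\eta}\to\mathfrak t_{>\eta}$ that respects the filtrations. Since $[\mathfrak t_{\geq0}:\mathfrak t_{\geq n}]=\ell^{nr}$, we obtain
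\[
\frac{|\MT(A)(\Z/\ell^n\Z)|}{\ell^{nr}}=\frac{[U:U_{>0}]}{[\mathfrak t_{\geq0}:\mathfrak t_{>0}]}\cdot\frac{[U_{>0}:U_{>\eta}]}{[\mathfrak t_{>0}:\mathfrak t_{>\eta}]}.
\]
Both terms of the last fraction lie between $1$ and $[\cO_{>0}:\cO_{>\eta}]\leq\ell^{2g/(\ell-1)}$.

Let $m$ and $d$ be as in section \ref{sect_Local}, and let $Y^\vee$ be the dual lattice of $Y$. By duality and lemma \ref{lemma_Wild} we have $|H^1(I,Y)|=\gamma(Y^\vee)\leq2^d$. The sequence \eqref{eq_Tame} gives
\[
(\ell-1)^{m+1}\leq[U:U_{>0}]\leq2^d(\ell+1)^{m+1}.
\]
As $Y$ is saturated, $\mathfrak t_{\geq0}$ is the group of Galois invariants of $Y\otimes\overline{\Z}_\ell$. So $\mathfrak t_{\geq0}/\mathfrak t_{>0}$ embeds in the invariants of $Y\otimes\overline{\F}_\ell$. By unramified descent, these form a group of order $|(Y/\ell Y)^I|=\ell^{m+1}|H^1(I,Y)[\ell]|$, and the image contains the invariants of $Y^I\otimes\overline{\F}_\ell$. Hence
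\[
\ell^{m+1}\leq[\mathfrak t_{\geq0}:\mathfrak t_{>0}]\leq2^d\ell^{m+1}.
\]
Since $m+1+d=r$, the ratio $[U:U_{>0}]/[\mathfrak t_{\geq0}:\mathfrak t_{>0}]$ lies between $2^{-r}$ and $2^r$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm_Degree}]
An element of $G_{\ell^\infty}$ that acts trivially on $A[\ell^n]$ lies in $1+\ell^n\cO$. Therefore
\[
[K(A[\ell^n]):K]\geq\frac{|\MT(A)(\Z/\ell^n\Z)|}{i_\ell(A/K)}\geq\frac{\ell^{nr}}{2^r4^g\cdot16^r\mu\,[K:E^*]\,|F|}.
\]
We conclude using $2^r|F|\leq4g^{g/2}$ and $r\leq g+1$. If $\cO$ preserves $T_\ell A$, then $1+\ell^n\cO$ acts trivially on $A[\ell^n]$. The degree is then at most $12^{g+1-r}\,2^r4^g\,\ell^{nr}$, which is at most $48^g\ell^{nr}$ since $r\geq2$.
\end{proof}

\section{Varieties with small Galois image}\label{sect_Examples}

We now prove the five parts of theorem \ref{thm_Sharp}, in order.

\subsection{Completely split primes}\label{sect_Split}
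Choose id\`eles $x_1,\dots,x_k$, each equal to $1$ at almost all places, that represent the ideal classes of $K$. Let $X$ be the finite set $T(\Q)\cap\bigcup_i\varepsilon(x_i)\mu(E)$. By theorem \ref{thm_CM}, for almost all $\ell$ we have
\[
G_{\ell^\infty}\cap T(\Z_\ell)\subseteq X\cdot\pi T'(\Z_\ell).
\]
Suppose that $\ell$ is large and splits completely in a number field that contains $L$ and the $|F|$-th roots of unity, and over which all points of $\pi^{-1}(X)$ are defined. Then $X\subseteq\pi T'(\Q_\ell)$, so $G_{\ell^\infty}\cap T(\Z_\ell)\subseteq\pi T'(\Z_\ell)$. By \eqref{eq_Unramified} the last group has index $|F|$ in $T(\Z_\ell)$. On the other hand, $i_\ell(A/K)$ divides $|F|$ for almost all $\ell$, by theorem \ref{thm_Main}(3). This proves (1).

\subsection{CM types from Hadamard matrices}
Let $g=2^k$. By Hilbert's irreducibility theorem there are rational numbers $a_i,d_i$, for $1\leq i\leq k$, such that $a_i>\sqrt{d_i}>0$ and the numbers
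\[
\sqrt{-1},\qquad\alpha_{i,0}=\sqrt{a_i+\sqrt{d_i}},\qquad\alpha_{i,1}=\sqrt{a_i-\sqrt{d_i}}
\]
generate a field of degree $2\cdot8^k$. For $x\in\F_2^k$ put $\xi_x=\sqrt{-1}\prod_i\alpha_{i,x_i}$. The $2g$ distinct numbers $\pm\xi_x$ are the conjugates of $\xi_0$, so $E=\Q(\xi_0)$ is a CM field of degree $2g$.

Let $S$ consist of the embeddings $\xi_0\mapsto\xi_x$. The restrictions to $S$ of the vectors $\omega-c\omega$, $\omega\in\Omega$, are the functions $x\mapsto\pm(-1)^{x\cdot y}$ with $y\in\F_2^k$. Up to sign these are the rows of Sylvester's Hadamard matrix of order $g$. Hence $r=g+1$, and every nonzero minor in proposition \ref{prop_Hadamard} equals $\pm g^{g/2}$. This proves (2).

\subsection{The factor $2^{r-2}$}
Let $g=2^k$, and let $E^+$ be a totally real Galois field with group $H\cong(\Z/2\Z)^k$, written additively. By Dirichlet's theorem for ray classes, $E^+$ has infinitely many prime ideals $(\alpha)$ of degree one with $\alpha$ totally negative and $\alpha\equiv1\pmod4$. Fix one whose residue characteristic $\ell$ is at least $19$ and unramified in $E^+$.

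Put $E=E^+(\sqrt\alpha)$, and let $S$ be any CM type of $E$. The conjugates of $\alpha$ generate distinct primes, so they are independent modulo squares. Hence $\Omega$ consists of all $2^g$ CM types, $r=g+1$, and $F$ is trivial. We identify $\Omega$ with $\F_2^H$. Then $\Gamma$ is generated by the translations of this vector space and by $H$, which permutes the coordinates. The extension $L/E^+$ is unramified at the finite places not above $\ell$.

By proposition \ref{prop_Global}(2) and theorem \ref{thm_Main}(2), it suffices to show that $\beta_\ell\geq2^{g-1}$. Let $C=\ker\Phi$, a torus with cocharacter lattice $N=\ker(\Z[\Omega]\to Y)$. For $0\neq j\in H$ define $f_j:\Omega\to\F_2$ by
\[
f_j(x)=\sum_{\{i,i+j\}}x_ix_{i+j},
\]
where the sum is over the cosets of $\{0,j\}$ in $H$. Extend $f_j$ linearly to $\Z[\Omega]$. Affine functions on $\Omega$ come from linear forms on $Y$, so they vanish on $N$. For $\sigma\in\Gamma$ the function $f_j\circ\sigma-f_j$ is affine. So the $f_j$ define a homomorphism $f:N_\Gamma\to\F_2^{g-1}$.

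For each place $v$ of $\Q$, with decomposition group $D_v$, consider the composite
\[
\theta_v:T(\Q_v)\to H^1(\Q_v,C)\cong(N_{D_v})_\tors\to N_\Gamma\xrightarrow{f}\F_2^{g-1}.
\]
It kills $\Phi(T_{E^*}(\Q_v))$. By Tate's reciprocity law \cite{Tate}, the composite $H^1(\Q,C)\to\bigoplus_vH^1(\Q_v,C)\to N_\Gamma$ is zero, so $\sum_v\theta_v$ vanishes on $T(\Q)$. Also $\theta_\infty=0$, because $T(\mathbb{R})$ is connected.

Let $p\neq\ell$. An inertia group $I_p$ at $p$ embeds in $H$, so it permutes the $g$ pairs of conjugate embeddings freely. It therefore fixes some CM type $\omega$. This type and its $g$ neighbours in the cube $\Omega$ form a basis of $Y$ that is permuted by $I_p$. Hence $\Z[\Omega]\to Y$ has an $I_p$-equivariant section, and $\theta_p$ kills $T(\Z_p)$ by lemma \ref{lemma_Section}. It follows that $\theta_\ell$ kills $\cG_\ell$.

It remains to show that $\theta_\ell$ maps $T(\Z_\ell)$ onto $\F_2^{g-1}$. Let $(e_i)_{i\in H}$ be the standard basis of $\F_2^H$. For a suitable place of $L$ above $\ell$, the inertia group $I$ is generated by the translation by $e_0$. Let $k'$ be the maximal unramified subextension of the completion of $L$ at this place.

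By Hilbert's theorem 90, $T(k')$ maps onto $H^1(k',C)=(N_I)_\tors$. Since $\Z[\Omega]_I\to Y_I$ is onto, fact (a) gives $T(k')=T(\cO_{k'})\,\Phi(T_{E^*}(k'))$. So $T(\cO_{k'})$ already maps onto $(N_I)_\tors$. Taking norms to $\Q_\ell$ and using (b), we get $\theta_\ell(T(\Z_\ell))\supseteq f((N_I)_\tors)$. For $0\neq i\in H$, the element
\[
n_i=[0]-[e_0]-[e_i]+[e_0+e_i]\in N
\]
is negated by the generator of $I$, so it is torsion in $N_I$. We have $f_j(n_i)=1$ exactly when $i=j$. This proves (3).

\subsection{The prime $17$}
Let $\chi_{17}$ be the cyclotomic character modulo $17$, and $\chi_{101}$ the quadratic character of $\Q(\sqrt{101})$. Let $E$ be the cyclic CM field of degree $16$ cut out by $\psi=\chi_{17}\chi_{101}$. Use $\psi$ to identify $\Sigma$ with $\F_{17}^\times$, and take
\[
S=\{x:\ x^{-1}\in\{-1,2,3,\dots,8\}\}.
\]
Since $X^8+1$ is irreducible, $r=9$ and $E^*=E$.

The linear form $y\mapsto\sum_xy_xx^{-1}$ maps $Y$ onto the Galois module $\F_{17}(\psi^{-1})$. It kills $S$, because $-1+2+\dots+8=34$, so it factors through $F$. Proposition \ref{prop_Hadamard} gives $|F|\leq32$. Hence $F\cong\F_{17}(\psi^{-1})$, and $B:=\ker\pi\cong\F_{17}(\chi_{101})$. We shall show that $8\cdot17^2$ divides $\beta_{17}$. As $8\cdot17^2=136\,|F|>2^{r-2}|F|$, part (4) then follows from proposition \ref{prop_Global}(2).

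Let $y=(y_p)\in\cG$. The id\`ele $\nu(y)\in\hat\Z^\times$ is a norm from $E$ times a positive rational number, so it is killed by $\psi$. The prime $101\equiv-1\pmod{17}$ splits completely in the real subfield $\Q(\zeta_{17})^+$ of $E$, and ramifies in $E$. Hence $\nu(y_{101})=y_{101}\bar y_{101}$ is a square modulo $101$, and so $\nu(y_{17})\equiv1\pmod{17}$. Since $\nu(T(\Z_{17}))$ contains all squares of units, $8$ divides $\beta_{17}$.

The group $H^1(\Q,B^\vee)$ is the part of $\Q(\sqrt{101})^\times\otimes\F_{17}$ on which conjugation acts by inversion. It contains the classes of
\[
\xi_1=10+\sqrt{101},\qquad\xi_2=\frac{13+\sqrt{101}}{13-\sqrt{101}}.
\]
These are units away from $17$, since $\xi_1$ has norm $-1$ and $(13+\sqrt{101})/2$ has norm $17$. Embed $\Q(\sqrt{101})$ in $\Q_{17}$ so that $\sqrt{101}\equiv123\pmod{17^2}$. Then $\xi_2$ has valuation $1$, and $\xi_1^{16}\equiv120\not\equiv1\pmod{17^2}$. So $\xi_1$ and $\xi_2$ generate $H^1(\Q_{17},B^\vee)=\Q_{17}^\times\otimes\F_{17}$.

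Let $\partial:T(\Q_p)\to H^1(\Q_p,B)$ be the coboundary map of $\pi$. By the definition of $\cG$, the classes $\partial y_p$ are the localizations of a single global class. As $|B|$ is odd, reciprocity gives $\sum_p\langle\partial y_p,\xi_i\rangle_p=0$ for the local Tate pairings. For $p\neq17,101$ both classes are unramified, so the term vanishes. Also $H^1(\Q_{101},B)=0$ by (c), since inertia at $101$ acts by $-1$ on $B$ and on $B^\vee$.

Thus $\partial y_{17}=0$ by local duality, and $\cG_{17}\subseteq\pi T'(\Z_{17})$. The numbers $\gamma(Y)$ and $\gamma(Y')$ are powers of $2$, and $|B(\Q_{17})|=17$. By lemma \ref{lemma_Isogeny}, the index of $\pi T'(\Z_{17})$ in $T(\Z_{17})$ is divisible by $17^2$. This proves (4).

\subsection{Quotients of Fermat curves}
The Jacobian $A$ of $y^p=x(1-x)$ has complex multiplication by $\Z[\zeta_p]$ over $K=E=E^*=\Q(\zeta_p)$, with CM type $\{1,\dots,g\}\subset\F_p^\times$ \cite[\S7]{Lombardo}. Up to signs and repetitions of rows and columns, the matrix of proposition \ref{prop_Hadamard} is a Demjanenko matrix of size $g$. Its determinant is classical \cite{Hazama}; see also \cite{FGL,Garnek} for its role in related Galois representations. Up to sign, it is the product over the odd characters $\psi$ modulo $p$ of
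\[
\sum_{x=1}^g\psi(x)=(\bar\psi(2)-2)\,B_{1,\psi}.
\]
The relative class number of $\Q(\zeta_p)$ is $h_p^-=2p\prod_\psi(-B_{1,\psi}/2)$. Hence $r=g+1$ and
\[
|F|=\frac{h_p^-}{p}\prod_{\psi\text{ odd}}|2-\psi(2)|\geq\frac{h_p^-}{p}.
\]
By \cite{AC} we have $\log h_p^-=\frac p4\log p+O(p)$, so $|F|\geq g^{g/2}e^{-O(g)}$.

Take $\ell$ as in \S\ref{sect_Split}. By theorem \ref{thm_Main}(1), $G_{\ell^\infty}$ is a subgroup of $T(\Z_\ell)\cong(\Z_\ell^\times)^r$. Its index is $|F|$, which is prime to $\ell$. Therefore $[K(A[\ell^n]):K]=\varphi(\ell^n)^r/|F|$. This proves (5), and completes the proof of theorem \ref{thm_Sharp}. \qed

\subsection{Two small examples}\label{sect_Corrections}
First take $p=\ell=5$ in the previous family. Then $\mu=10$, $r=3$, $K=E^*$, and $F$ is trivial by proposition \ref{prop_Hadamard}. By \cite{Weil}, the Frobenius at a place of norm $q$ prime to $5$ acts as $-\sum_{x\neq0,1}\psi(x)\psi(1-x)$, where $\psi$ is a character of $\F_q^\times$ of order $5$. Modulo $(1-\zeta_5)^2$ we have $\psi(x)\psi(1-x)\equiv\psi(x)+\psi(1-x)-1$, so this Frobenius is congruent to $q\equiv1$.

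By Chebotarev's theorem, $G_{5^\infty}$ is trivial modulo $(1-\zeta_5)^2$. But $\zeta_5$ and the fourth roots of unity of $\Z_5$ generate a subgroup of $T(\Z_5)$ of order $20$ that injects modulo $(1-\zeta_5)^2$. So $i_5(A/K)\geq20$, and equality holds by \eqref{eq_Main}. The bound stated in \cite[Theorem 1.3(2)]{Lombardo} is at most $10$. Its proof uses the surjectivity of $\Phi'$ on $\Z_\ell$-points, which fails here.

Next take $E=\Q(\sqrt{-2})$ and $\ell=11$. Then $M=E$ and $\cG_\ell=T(\Z_\ell)=\Z_{11}^\times\times\Z_{11}^\times$. Apply the construction of proposition \ref{prop_Global}(2) to the subgroup $U^+$ of squares, which does not contain $-1$. We obtain a quadratic extension $K/E$ and an elliptic curve $A/K$ with $i_{11}(A/K)=4$.

A unit at a single place of $E$ above $11$ lies in $J^+$ only if it is a square. Hence $\varepsilon$ is trivial on the local units of $K$ above $11$, and $A$ has good reduction there. So $\mu^*[K:E^*]\,|F|=2$, and the first assertion of \cite[Theorem 1.3(3)]{Lombardo} requires $\mu$ in place of $\mu^*$.

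\end{document}
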